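# An irreducible three-quark component of the confined baryon spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local three-quark force leaves a signature in the baryon spectrum that no trace-class change of the pair interaction can imitate. We work in the Coulomb-plus-linear model in which Baek, Nam and Sim tested Gaussian pair rotations numerically, and prove a sum rule for the first $N$ level shifts in any symmetry sector. The sum grows as $E_N^{3/2}$. Its coefficient is an integral of the three-quark force over triangles plus a trace of the pair change. The pair term vanishes for meson-isospectral changes and is otherwise bounded in the orbital momentum $L$, whereas the three-quark term is proportional to $2L+1$. Complete replacement of the fitted force is therefore impossible for every trace-class pair change and every three-body unitary, and its three strengths are spectral invariants. For any finite number of packets, with or without an independent finite-rank three-body generator, the normalized connected action has lower limit at least one as the number of input states grows. These results are asymptotic and do not exclude accurate fits to a few levels.

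## I. Introduction

A constituent interaction fitted to mesons tends to overestimate light-baryon masses, and a short-range three-quark force with three strengths removes most of the discrepancy [1]. Meson masses constrain the levels of a quark pair but leave its wave functions free. One may therefore ask whether a nonlocal pair interaction can do the work of the three-quark force, or whether part of that force survives every such change.

Two- and three-body forces can be traded against each other. Ekstein characterized scattering-equivalent Hamiltonians [2], and Polyzou and Glöckle worked out their three-body structure [3]; Ref. [4] reviews the nuclear case. Phase-equivalent pair forces have been fitted to light nuclei without a three-nucleon term [5], and a meson-equivalent confining interaction was constructed in Ref. [6]. Polyzou developed finite-rank transformations that weaken many-body forces and noted that they cannot in general eliminate them [7].

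The closest work is that of Baek, Nam and Sim [8]. With eighteen rotation coefficients they matched nine ground masses and nine gaps to better than 2 MeV RMS. With thirty coefficients, the smallest normalized connected action they found was 0.711, measured on three states per sector. Their calculation uses at most five S-wave packets, a shared flavor dependence, and one three-body embedding. It does not isolate an irreducible component, and it leaves complete replacement by a larger class open.

We identify such a component and answer the replacement question negatively for all trace-class pair changes. Any number of packets, all partial waves, independent flavor and spin dependence, and any three-body unitary are allowed. Even the meson constraint can be dropped. We also show that the reduction of the action found in Ref. [8] cannot persist as more input states are included.

The method has antecedents in spectral theory. The integral of a local perturbation is a familiar heat invariant [9], and Rudnick, Wigman and Yesha obtained mean eigenvalue shifts from a local Weyl law [10]. Heat asymptotics at fixed symmetry go back to Donnelly and to Brüning and Heintze [11]. The additional ingredient here is a local Weyl law for nonlocal pair operators. These are not compact on the three-body space, and at fixed $L$ they contribute at the same order as a three-quark force.

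## II. Reference model

### A. Pair and three-quark interactions

We set $\hbar=c=1$ and use the model of Refs. [1,8],

$$H=H_2+W,\qquad H_2=T+\tfrac12\sum_{i<j}v(r_{ij}),\tag{1}$$

$$v(r)=-\frac\kappa r+\sigma r-D+\frac{\alpha\gamma\,e^{-\alpha^2r^2}}{m_im_jr}\,\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j,\qquad\sigma>0.\tag{2}$$

The reference force is $W=fw$, where

$$w=\frac{128}9\sum_k\left[\frac A{m_k}+\left(\frac B{m_1m_2m_3m_k^2}+\frac{C(m_i+m_j)}{m_i^2m_j^2}\right)\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j\right]\tag{3}$$

and $(ij)$ is the pair with spectator $k$. The primary profile is $f=\exp(-\sum_{i<j}\nu_{ij}r_{ij})$ with $\nu_{ij}=2m_im_j/(m_i+m_j)$. The Gaussian profile of Ref. [1] may be used instead.

Introduce the Jacobi vectors

$$\mathbf x=\sqrt{2\mu_{ij}}\,(\mathbf r_i-\mathbf r_j),\qquad \mathbf y=\sqrt{2\mu_k}\,(\mathbf r_k-\mathbf R_{ij}),\tag{4}$$

where $\mathbf R_{ij}$ is the pair center of mass and $\mu_k=m_k(m_i+m_j)/(m_1+m_2+m_3)$. Then $T=-\Delta_X$ with $X=(\mathbf x,\mathbf y)\in\mathbb R^6$. Both $\rho=|X|$ and $|\mathbf x\times\mathbf y|$ are independent of the chosen pair.

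Write $H_2=T+V_0+V_1$ with $V_0=\frac\sigma2\sum r_{ij}$. The function $V_0$ is Lipschitz and comparable to $\rho$. With $\lesssim$ denoting an inequality up to a constant factor,

$$\big|V_0-\zeta_k|\mathbf y|\big|\lesssim|\mathbf x|,\quad \zeta_k=\frac\sigma{\sqrt{2\mu_k}},\qquad \|V_1(X)\|\lesssim1+\sum_{i<j}r_{ij}^{-1}.\tag{5}$$

Hardy's inequality gives $\|V_1\psi\|\lesssim\|\nabla\psi\|+\|\psi\|$. The spectrum is discrete, and we make no Ritz truncation.

### B. Sectors and the shape integral

Let $\Gamma$ be the group of permutations of identical quarks, with $u,d$ described by isospin, and put $G=SO(3)\times\Gamma$. A sector is the $G$-invariant subspace of $L^2(\mathbb R^6)\otimes\mathcal V$, where $\mathcal V$ is a finite-dimensional unitary representation of $G$. We denote its projector by $\Pi$, and the average over rotations alone by $\Pi_R$.

For total spin $S$ and orbital momentum $L$, take $\mathcal V=\mathcal V_0\otimes\mathbb C^{2L+1}$. Here $\mathcal V_0$ is the product of the spin and isospin multiplicity spaces, so each multiplet is counted once. The sectors of Ref. [8] have $L=0$.

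The volume element of the space of triangles is [12]

$$d\Omega=\frac{d^6X}{8\pi^2\rho\,|\mathbf x\times\mathbf y|}.$$

It is locally finite and homogeneous of degree three. A *local force* will mean a continuous Hermitian matrix function $W(X)$ that commutes with $G$, vanishes at infinity, and satisfies $\int\|W\|\,d\Omega<\infty$. Define

$$\mathcal I(W)=\frac1{|\Gamma|}\int\operatorname{tr}_{\mathcal V}W\,d\Omega.\tag{6}$$

For the reference force in an $(S,L)$ sector,

$$\mathcal I(W)=(2L+1)\,\mathcal I_0,\qquad \mathcal I_0=\frac{\dim\mathcal V_0}{|\Gamma|}\,\bar w\int f\,d\Omega.\tag{7}$$

The number $\bar w$ is Eq. (3) with each $\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j$ replaced by its average, which is $+1$ for $S=3/2$ and $-1$ for $S=1/2$.

## III. Pair family

A *pair change* consists of Hermitian trace-class operators $\delta_{ij}$ on $\mathfrak h=L^2(\mathbb R^3_{\mathbf x})\otimes\mathcal V$, extended by the identity in $\mathbf y$. They commute with rotations and are mapped into one another by $\Gamma$. In $(S,L)$ sectors they conserve the pair's orbital momentum and spin, and thus act on $L^2(\mathbb R^3)\otimes\mathcal V_0$. The pair-only Hamiltonian is

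$$H_2'=H_2+\sum_{i<j}\delta_{ij}.\tag{8}$$

Let $h_c=-\Delta_{\mathbf x}+cv$. We call the change *meson-isospectral* if

$$\delta_{ij}=Uh_{1/2}U^\dagger-h_{1/2}\qquad\text{or}\qquad\delta_{ij}=\tfrac12\,(Uh_1U^\dagger-h_1),\tag{9}$$

with a pair unitary $U$ that respects the same symmetries. The first form is the color extension of Ref. [8]. The second transfers the meson interaction by Casimir scaling. If $U-1$ has finite rank and range in the domain of $h_c$, then $\delta_{ij}$ has finite rank. Every packet rotation of Ref. [8] is therefore included.

Let $\Gamma_{ij}\subset\Gamma$ preserve the pair, and let $\Pi_{\rm ax}$ project $\mathfrak h$ onto zero angular momentum about the third axis. Define

$$\tau(\delta)=\sum_{i<j}\frac{4\pi}{\zeta_k}\operatorname{tr}(\Lambda_{ij}\delta_{ij}),\qquad\Lambda_{ij}=\frac{\Pi_{\rm ax}}{|\Gamma|}\sum_{\varpi\in\Gamma_{ij}}\varpi.\tag{10}$$

We use Ky Fan's variational principle [13] in the following form. Suppose two semibounded operators with discrete spectra differ by a bounded operator $Y$. Let $E_n,E_n'$ be their ordered levels and $P_N,P_N'$ the projectors on their first $N$ eigenvectors. Then

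$$\operatorname{Tr}(P_N'Y)\le\sum_{n\le N}(E_n'-E_n)\le\operatorname{Tr}(P_NY).\tag{11}$$

**Lemma 1.** (a) A meson-isospectral change has $\tau(\delta)=0$.

(b) In an $(S,L)$ sector, every pair change satisfies
$$|\tau(\delta)|\le\tau_{\max}\equiv\sum_{i<j}\frac{4\pi}{\zeta_k}\|\delta_{ij}\|_1.$$
The trace norm is taken on $L^2(\mathbb R^3)\otimes\mathcal V_0$ and does not depend on $L$. If $\delta$ acts only in pair waves $l\le l_0$, then $\tau(\delta)$ is the same for all $L\ge l_0$.

*Proof.* The operator $\Lambda_{ij}$ is a multiple of a projector that commutes with $h_c$ and $U$. Apply Eq. (11) to $h_c$ and $Uh_cU^\dagger$ on its range. The middle term is zero, and both outer terms converge to the trace of the difference. This proves (a), which is a special case of Krein's trace formula.

For (b), tracing $\Pi_{\rm ax}$ over $\mathbb C^{2L+1}$ leaves the projector on pair magnetic quantum numbers $|m|\le L$. Both statements follow. ∎

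## IV. Finite transformation and connected remainder

For any unitary $\mathcal U$ on a sector that preserves the domain of $H$, the remainder is

$$W'=\mathcal UH\mathcal U^\dagger-H_2'.\tag{12}$$

Complete replacement means $W'=0$. It requires $H$ and $H_2'$ to have the same levels with the same multiplicities.

Let $P_N$ project on the lowest $N$ states of $H$. The aligned block and normalized action of Ref. [8] are

$$\mathcal B_N=P_N\mathcal U^\dagger W'\mathcal UP_N,\qquad\epsilon_{A,N}=\frac{\|W'\mathcal UP_N\|_2}{\|WP_N\|_2},\tag{13}$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. A *generated* transformation is

$$\mathcal U=e^{\mathcal A},\qquad\mathcal A=\sum_{i<j}a_{ij}+a_{123}.\tag{14}$$

The $a_{ij}$ are finite-rank anti-Hermitian pair operators with Schwartz-class packets and the symmetries of Sec. III. The connected generator $a_{123}$ is any finite-rank anti-Hermitian operator on the sector with range in the domain of $H$. Reference [8] takes $a_{123}=0$.

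## V. Traces over highly excited states

In this section $\hat H$ is $H_2$ plus any bounded Hermitian operator that commutes with $G$. The projector on its sector levels up to $E$ is $P(E)$.

### A. The free kernel

**Lemma 2.** For every scalar function $\omega\ge0$ and every $\beta>0$,

$$\operatorname{Tr}\big(\omega^{1/2}\Pi_Re^{-\beta T}\omega^{1/2}\big)\lesssim\beta^{-3/2}\int\omega\,d\Omega.\tag{15}$$

If $\varphi$ is Hermitian and $\varphi^2$ is a local force, with $\varphi$ commuting with $G$, then as $\beta\to0$,

$$\operatorname{Tr}\big(\varphi\,\Pi e^{-\beta T}\varphi\big)=(4\pi\beta)^{-3/2}\big[\mathcal I(\varphi^2)+o(1)\big].\tag{16}$$

*Proof.* Put
$$k_\beta(X,X')=(4\pi\beta)^{-3}\int dR\,e^{-|X-RX'|^2/4\beta}.$$
Label the rotation through $\theta$ about $\mathbf n$ by $\mathbf q=\mathbf n\sin(\theta/2)$. Then $|X-RX|^2=4\,\mathbf q\cdot M\mathbf q$, where the inertia tensor $M$ has $\det M=\rho^2|\mathbf x\times\mathbf y|^2$. Inserting the Haar measure,

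$$k_\beta(X,X)=(4\pi\beta)^{-3}\int_{|\mathbf q|<1}e^{-\mathbf q\cdot M\mathbf q/\beta}\frac{d^3q}{\pi^2\sqrt{1-q^2}}.$$

Use
$$\int_0^1\frac{q^2e^{-aq^2}}{\sqrt{1-q^2}}\,dq\lesssim a^{-3/2},\qquad\int_{S^2}\frac{d\mathbf n}{(\mathbf n\cdot M\mathbf n)^{3/2}}=\frac{4\pi}{\sqrt{\det M}}.$$
These give $k_\beta(X,X)\lesssim\beta^{-3/2}(\det M)^{-1/2}$, which proves Eq. (15).

For a noncollinear triangle the integral concentrates at $R=1$, where the representation on $\mathcal V$ is the identity. Gaussian integration gives
$$(4\pi\beta)^{3/2}k_\beta(X,X)\to\frac1{8\pi^2\sqrt{\det M}}.$$

A permutation $\varpi\ne1$ contributes a term bounded by a multiple of $k_\beta(X,\varpi X)$. This is at most $k_\beta(X,X)$, because the kernel is positive definite and permutation invariant. It is exponentially small as $\beta\to0$ for every scalene triangle. Dominated convergence gives Eq. (16). ∎

### B. Uniform bounds

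For a given pair, let $K=-\Delta_{\mathbf y}+\zeta_k|\mathbf y|$. A rotation-invariant $\psi$ is determined by
$$\xi(r)=\sqrt{4\pi}\,r\,\psi(\mathbf y=r\mathbf e_3)\in\Pi_{\rm ax}\mathfrak h.$$
This correspondence is unitary. On the part of $\mathfrak h$ with angular momentum $\lambda$, the operator $K$ becomes
$$K_\lambda=-\partial_r^2+\frac{\lambda(\lambda+1)}{r^2}+\zeta_kr.$$
The one-dimensional Weyl law gives, for each fixed $\lambda$,

$$\operatorname{Tr}e^{-\beta K_\lambda}\sim\frac{\beta^{-3/2}}{\sqrt{4\pi}\,\zeta_k}\qquad(\beta\to0).\tag{17}$$

**Lemma 3.** Let $E\ge1$.

(a) For scalar $\omega\ge0$, $\ \|\omega^{1/2}P(E)\|_2^2\lesssim E^{3/2}\int\omega\,d\Omega$.

(b) Let $(F\psi)(\mathbf y)=F(\mathbf y)\psi(\mathbf y)$, with $F(\mathbf y)$ Hilbert–Schmidt on $\mathfrak h$. Then
$$\|FP(E)\|_2^2\lesssim E^{3/2}\sup_{\mathbf y}\|F(\mathbf y)\|_2^2.$$
If this supremum is finite and $\|F(\mathbf y)\|_2\to0$ at infinity, the left side is $o(E^{3/2})$.

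The constants depend on $\hat H$ only through a bound on $\|\hat H-H_2\|$.

*Proof.* Integration by parts on the core $C_c^\infty$ gives
$$\|(T+V_0)\psi\|^2\ge\|T\psi\|^2+\|V_0\psi\|^2-2\|\nabla V_0\|_\infty\|\nabla\psi\|\,\|\psi\|.$$
With Hardy's inequality and $\|\nabla\psi\|^2\le\|T\psi\|\|\psi\|$, this yields
$$\|T\psi\|+\|\rho\psi\|\lesssim\|\hat H\psi\|+\|\psi\|.$$
Hence $(T+E)P(E)$ and $(K+E)P(E)$ have norm $O(E)$.

For (a), write $(T+E)^{-2}=\int_0^\infty\beta e^{-\beta(T+E)}d\beta$. Equation (15) gives
$$\|\omega^{1/2}(T+E)^{-1}\Pi_R\|_2^2\lesssim E^{-1/2}\int\omega\,d\Omega,$$
and multiplication by $E^2$ proves the claim.

For (b), let $g_\lambda(r)$ be the diagonal of the kernel of $(K_\lambda+E)^{-2}$. Heat kernels decrease when the potential increases, so $g_\lambda\le g_0\lesssim E^{-3/2}$. Equation (17) gives $\int g_0\,dr\lesssim E^{-1/2}$. In the representation by $\xi$,

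$$\|FP(E)\|_2^2\lesssim E^2\|F(K+E)^{-1}\Pi_R\|_2^2\le E^2\int_0^\infty g_0(r)\sup_{|\mathbf y|=r}\|F(\mathbf y)\|_2^2\,dr.$$

This proves the bound. Any fixed interval of $r$ contributes only $O(E^{1/2})$, which proves the last assertion of (b). ∎

### C. Local Weyl law

**Proposition 4.** For every local force $W$ and pair change $\delta$,

$$\lim_{E\to\infty}\frac{6\pi^2}{E^{3/2}}\operatorname{Tr}\Big[P(E)\Big(W+\sum_{i<j}\delta_{ij}\Big)\Big]=\mathcal I(W)+\tau(\delta).\tag{18}$$

The same holds with $P(E)$ and $E$ replaced by the projector on the first $N$ states of $\hat H$ and its $N$th level.

*Proof. Step 1: a three-quark term.* Let $\varphi$ be a smooth local force of compact support. Let $\chi$ be an invariant scalar cutoff equal to one near that support. Duhamel's formula reads

$$e^{-s\hat H}\varphi-\varphi e^{-sT}=-\int_0^se^{-(s-t)\hat H}(\hat H\varphi-\varphi T)\,\chi e^{-tT}\,dt.$$

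The adjoint of $\hat H\varphi-\varphi T$ is $\varphi(\hat H-T)+[\varphi,T]$. Its action on $\psi$ is bounded by a multiple of $\|\nabla\psi\|+\|\psi\|$. Therefore, for $t\le1$,
$$\|e^{-t\hat H}(\hat H\varphi-\varphi T)\|\lesssim t^{-1/2}.$$
Equation (15) gives $\|\chi e^{-tT}\Pi\|_2\lesssim t^{-3/4}$. The Duhamel integral times $\Pi$ thus has Hilbert–Schmidt norm $O(s^{-1/4})$, against $O(s^{-3/4})$ for $\varphi e^{-sT}\Pi$. Taking squared norms at $s=\beta/2$ and using Eq. (16),

$$\operatorname{Tr}(\varphi^2\Pi e^{-\beta\hat H})=(4\pi\beta)^{-3/2}\big[\mathcal I(\varphi^2)+o(1)\big].\tag{19}$$

*Step 2: a pair term.* For a Schwartz vector $u\in\mathfrak h$, let $\iota_u$ map a spectator function $\phi(\mathbf y)$ to $u\otimes\phi$. Then

$$Z_u\equiv H_2\iota_u-\iota_uK\quad\text{acts as}\quad\phi\mapsto u_{\mathbf y}\,\phi(\mathbf y),\qquad u_{\mathbf y}=(-\Delta_{\mathbf x}+V_0-\zeta_k|\mathbf y|+V_1)u.\tag{20}$$

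Equation (5) and Hardy's inequality in $\mathbf x$ at fixed $\mathbf y$ give $\sup_{\mathbf y}\|u_{\mathbf y}\|<\infty$. Hence $Z_u$ and $\hat H\iota_u-\iota_uK$ are bounded.

Take a rotation-invariant finite sum $b=\sum_a|u_a\rangle\langle u_a|$ of such vectors. Their angular momenta are at most some $\lambda_0$. If $Q$ projects on spectator waves $\lambda\le\lambda_0$, then $\Pi\iota_{u_a}=\Pi\iota_{u_a}Q$. Since $\|e^{-tK}Q\|_2\lesssim t^{-3/4}$, Duhamel's formula gives
$$\|(e^{-s\hat H}\iota_{u_a}-\iota_{u_a}e^{-sK})Q\|_2=O(s^{1/4}).$$
It follows that

$$\operatorname{Tr}(b\,\Pi e^{-\beta\hat H})=\frac1{|\Gamma|}\sum_{\varpi\in\Gamma}\sum_a\operatorname{Tr}\big(\iota_{u_a}^\dagger\Pi_R\varpi\,\iota_{u_a}Qe^{-\beta K}\big)+O(\beta^{-1/2}).$$

Suppose $\varpi$ moves the pair. The kernel of $\iota_u^\dagger\varpi\iota_{u'}$ at $(\mathbf y,\mathbf y')$ is a constant times $\langle u(\mathbf x),\varpi u'(\mathbf x')\rangle_{\mathcal V}$, where $(\mathbf x,\mathbf x')$ is an invertible linear function of $(\mathbf y,\mathbf y')$. This operator has Hilbert–Schmidt norm $\lesssim\|u\|\|u'\|$, and the bound survives averaging over rotations. Such terms are therefore $O(\|Qe^{-\beta K}\|_2)=O(\beta^{-3/4})$.

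The permutations in $\Gamma_{ij}$ act on $\mathfrak h$ alone. In the representation by $\xi$ their total is
$$\sum_{\lambda\le\lambda_0}\operatorname{tr}(\Lambda_{ij}b_\lambda)\operatorname{Tr}e^{-\beta K_\lambda},$$
where $b_\lambda$ is the part of $b$ with angular momentum $\lambda$. By Eq. (17),

$$\operatorname{Tr}(b\,\Pi e^{-\beta\hat H})=(4\pi\beta)^{-3/2}\Big[\frac{4\pi}{\zeta_k}\operatorname{tr}(\Lambda_{ij}b)+o(1)\Big].\tag{21}$$

*Step 3: sharp cutoff and general operators.* Karamata's theorem [14] states that a nondecreasing function with Laplace–Stieltjes transform $(a+o(1))\beta^{-p}$ equals $(a+o(1))E^p/p!$ at large $E$. Apply it to $\operatorname{Tr}[P(E)\varphi^2]$ and $\operatorname{Tr}[P(E)b]$, using $(4\pi)^{3/2}(3/2)!=6\pi^2$. This proves the required asymptotics for these positive operators. It also proves the version with $N$ states, whose projector lies between $P(E_N-1)$ and $P(E_N)$.

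A smooth $W$ of compact support equals $\frac14[(W+\chi)^2-(W-\chi)^2]$. Radial cutoff and mollification approximate any local force by such functions in $L^1(d\Omega)$. Compressing $\delta_{ij}$ to finitely many oscillator shells approximates it in trace norm by differences of operators $b$. Lemma 3, with $\omega$ the pointwise norm of the first error and $F$ the square root of the modulus of the second, bounds both errors uniformly in $E$. ∎

## VI. Results

### A. Level-shift sum rule

**Theorem 1.** Let $\hat H$ be as in Sec. V, with sector levels $E_n$. Let $E_n'$ be the levels after adding a local force $W$ and a pair change $\delta$. Then

$$\lim_{N\to\infty}\frac{6\pi^2}{E_N^{3/2}}\sum_{n=1}^N(E_n'-E_n)=\mathcal I(W)+\tau(\delta).\tag{22}$$

*Proof.* Apply Eq. (11) with $Y=W+\sum\delta_{ij}$. Proposition 4 holds for both Hamiltonians, and $|E_N'-E_N|\le\|Y\|$. The two outer terms of Eq. (11) therefore have the same asymptotics. ∎

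No weak-coupling assumption is involved. From now on $E_n$ and $E_n'$ denote the levels of $H$ and $H_2'$. For the reference force,

$$\lim_{N\to\infty}\frac{6\pi^2}{E_N^{3/2}}\sum_{n=1}^N(E_n-E_n')=(2L+1)\,\mathcal I_0-\tau(\delta).\tag{23}$$

### B. Complete replacement is impossible

**Theorem 2.** Fix the flavor content, isospin and total spin, and suppose $\bar w\neq0$. Then $\sum_n|E_n-E_n'|=\infty$, so that $W'\ne0$ for every $\mathcal U$, in each of the following cases:

1. The pair change is meson-isospectral and $L$ is arbitrary, including $L=0$.
2. The pair change is arbitrary and $(2L+1)|\mathcal I_0|>\tau_{\max}$.
3. The pair change acts only in waves $l\le l_0$, and $L\ge l_0$, with at most one exceptional value of $L$.

*Proof.* By Lemma 1, the right side of Eq. (23) is nonzero in each case. ∎

Thus no S-wave pair change can reproduce both the $L=0$ and the $L=1$ spectrum, even if it is allowed to move the meson masses.

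Tensor and spin–orbit pair changes can be included by fixing the total angular momentum $J$ instead of $(S,L)$. The space $\mathcal V$ is then the product of the full three-quark spin space, the isospin multiplicity space and $\mathbb C^{2J+1}$. The spin terms of Eq. (3) are traceless on it, so $\mathcal I(W)$ is a positive constant times $(2J+1)A$. The argument of Lemma 1(b) bounds $\tau$ uniformly in $J$. For $A\ne0$, replacement fails at every sufficiently large $J$.

### C. The three strengths are spectral invariants

**Corollary 1.** Fix $H_2$ and the profile $f$, with $m_s\ne m_q$. Consider two Hamiltonians, each with its own strengths $(A,B,C)$ and its own pair change. Their strengths are equal if either condition holds:

- Both pair changes are meson-isospectral, and the nucleon, $\Delta$ and $\Omega$ spectra agree at $L=0$.
- The pair changes are arbitrary, and these spectra agree for all $L$.

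*Proof.* Theorem 1 and Lemma 1 show that the two Hamiltonians have the same $\bar w$ in the three families. These values are

$$\bar w_{\Delta,\,\rm nuc}=\frac{128}3\left[\frac A{m_q}\pm\left(\frac B{m_q^5}+\frac{2C}{m_q^3}\right)\right],\qquad\bar w_\Omega=\frac{128}3\left[\frac A{m_s}+\frac B{m_s^5}+\frac{2C}{m_s^3}\right].\tag{24}$$

The three linear forms are independent when $m_s\ne m_q$. ∎

In particular, no nonzero choice of $(A,B,C)$ can be completely replaced.

### D. Connected energy for an unrestricted unitary

**Corollary 2.** Suppose $\mathcal I(W)<0$ and the pair change is meson-isospectral. Then

$$\liminf_{N\to\infty}\ \inf_{\mathcal U}\ \frac{\operatorname{Tr}\mathcal B_N}{\operatorname{Tr}(P_NW)}\ge1.\tag{25}$$

The bound holds uniformly over any family of such changes that is compact in trace norm.

*Proof.* By Ky Fan's principle, $\operatorname{Tr}(\mathcal UP_N\mathcal U^\dagger H_2')\ge\sum_{n\le N}E_n'$. Hence

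$$\operatorname{Tr}\mathcal B_N\le\sum_{n\le N}(E_n-E_n')=[1+o(1)]\operatorname{Tr}(P_NW),$$

and the right side is negative for large $N$. Equation (11) and Lemma 3(b) show that $E_N^{-3/2}\sum_{n\le N}E_n'$ is Lipschitz in $\delta$ on bounded sets, uniformly for large $N$. The convergence is therefore uniform on compact sets. ∎

Asymptotically, no representation lowers the magnitude of the summed connected energy. The coefficient boxes of Ref. [8] are compact. For each box there is consequently one finite $N$ at which even the unrestricted-unitary minimum of the action is positive throughout the box.

### E. Connected action

**Theorem 3.** Let $W$ be any nonzero local force, $\delta$ any pair change, and $\mathcal U$ any generated transformation. Put $\mathcal R=H_2-\mathcal U^\dagger H_2'\mathcal U$. Then

$$\|W'\mathcal UP_N\|_2^2=\|WP_N\|_2^2+\|\mathcal RP_N\|_2^2+o(E_N^{3/2}),\tag{26}$$

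and therefore

$$\liminf_{N\to\infty}\epsilon_{A,N}\ge1.\tag{27}$$

*Proof.* We have $\mathcal U^\dagger W'\mathcal U=W+\mathcal R$. Proposition 4 gives
$$\|WP_N\|_2^2\sim\frac{\mathcal I(W^2)}{6\pi^2}E_N^{3/2},\qquad\mathcal I(W^2)>0.$$
It suffices to show that $\operatorname{Tr}(P_NW\mathcal R)=o(E_N^{3/2})$.

Call a bounded operator $F$ *thin* if
$$\|FP_N\|_2=O(E_N^{3/4})\qquad\text{and}\qquad\|FWP_N\|_2=o(E_N^{3/4}).$$
Sums and bounded left multiples of thin operators are thin, as are finite-rank operators on the three-body space. Since $\sup_{\mathbf x}\|W(\mathbf x,\mathbf y)\|\to0$ at large $|\mathbf y|$, Lemma 3(b) shows that $\iota_u^\dagger$, $Z_u^\dagger$ and $|\delta_{ij}|^{1/2}$ are thin.

Each $a_{ij}$ is a finite sum of terms $\iota_u\iota_{u'}^\dagger$, so $\mathcal A$ is thin. Moreover $e^{s\mathcal A}-1$ is a bounded operator times $\mathcal A$. Thus $Fe^{s\mathcal A}$ is thin whenever $F$ is, uniformly for $0\le s\le1$.

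Equation (20) gives

$$[H_2,\iota_u\iota_{u'}^\dagger]=Z_u\iota_{u'}^\dagger-\iota_uZ_{u'}^\dagger,$$

and $[H_2,a_{123}]$ has finite rank. Hence $[H_2,\mathcal A]$ is bounded, $e^{s\mathcal A}$ preserves the domain, and

$$\mathcal R=-\int_0^1e^{-s\mathcal A}[H_2,\mathcal A]e^{s\mathcal A}\,ds-e^{-\mathcal A}\sum_{i<j}\delta_{ij}\,e^{\mathcal A}.$$

Write $\delta_{ij}=|\delta_{ij}|^{1/2}\operatorname{sgn}(\delta_{ij})|\delta_{ij}|^{1/2}$. Every term in $\mathcal R$ then has the form $F_1^\dagger F_2$ with thin factors, and

$$|\operatorname{Tr}(P_NWF_1^\dagger F_2)|\le\|F_1WP_N\|_2\,\|F_2P_N\|_2=o(E_N^{3/2}).\qquad∎$$

The constant in Eq. (27) is optimal, since zero rotation attains it. The bound also holds for the aggregate over finitely many sectors used in Ref. [8].

### F. Application to the fitted force

The primary fit of Ref. [8] has $m_q=496.4$ MeV and

$$A=-6.700\times10^4\ \mathrm{MeV}^2,\quad B=-8.295\times10^{14}\ \mathrm{MeV}^6,\quad C=3.019\times10^9\ \mathrm{MeV}^4.$$

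All quark masses are at least $m_q$, so Eq. (3) gives

$$\bar w\le\frac{128}9\left(A+\frac{|B|}{m_q^4}+\frac{2|C|}{m_q^2}\right)\sum_k\frac1{m_k}.$$

The parenthesis is $(-6.70+1.37+2.45)\times10^4\ \mathrm{MeV}^2<0$. Theorem 2 and Corollary 2 therefore apply to all sixteen sectors of Ref. [8].

For three equal masses $m$, both $V_0$ and the exponential profile depend only on the perimeter of the triangle. Homogeneity of $d\Omega$ gives $\mathcal I(W)/\mathcal I(e^{-V_0})=\bar w\,(\sigma/2m)^3$. Dividing Eq. (23) by the level count of Appendix A, we obtain for every meson-isospectral change and every fixed $L$

$$\frac1N\sum_{n\le N}(E_n-E_n')\sim\frac{315}8\,\bar w\left(\frac\sigma{2mE_N}\right)^3.\tag{28}$$

With $\sigma=849.1$ MeV/fm, the light-quark values are $\sigma/2m_q=168.8$ MeV, $\bar w_{\rm nuc}=-6.69$ GeV and $\bar w_\Delta=-4.83$ GeV. The leading mean mismatch contains no parameter of the pair rotation.

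## VII. Discussion and conclusions

The operator $W'$ depends on the representation, as Refs. [3,7] require. The shape integral $\mathcal I_0$ does not, within the trace class. A trace-class pair change can affect only a bounded amount of the sum rule at each $L$. A three-quark force acts on all $2L+1$ orientation states of a rotating triangle. The slope of Eq. (23) in $2L+1$ is thus an irreducible three-quark component defined by the levels alone. Under exact meson isospectrality it can be read from $L=0$.

This answers the replacement question of Ref. [8] with the restrictions on radial span, shared coefficients and embedding all removed. It also places the value 0.711 in context. A rotation can reduce the action on a few selected states, but for each fixed transformation the whole reduction disappears as the input space grows.

The results have three limits. They give no lower bound on the action for three inputs, and we have not estimated the $N$ at which the asymptotics set in. They concern the nonrelativistic confining Hamiltonian, whose high levels are not observed resonances. Finally, they do not cover pair changes outside the trace class, such as a refit of the local potential or a point transformation in all partial waves.

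## Data availability

No numerical calculation of spectra was performed. The numbers in Sec. VI F follow by substituting the parameters of Ref. [8] into the stated formulas.

## Appendix A: Level count

Only Eq. (28) uses the following Weyl law. The number of sector levels of $\hat H$ below $E$ satisfies

$$N(E)\sim\frac{\mathcal I(e^{-V_0})}{(4\pi)^{3/2}\,(9/2)!}\,E^{9/2}.\tag{A1}$$

By Hardy's inequality, for every $\varepsilon>0$ the form of $\hat H$ lies between $(1\mp\varepsilon)T+V_0\mp{\rm const}$. By the min–max principle and scaling, it suffices to treat $T+V_0$. A dilation turns $\beta(T+V_0)$ into $\beta^3T+V_0$. The Golden–Thompson inequality [14] and Eq. (16) give

$$\operatorname{Tr}\big(\Pi e^{-\beta^3T-V_0}\big)\le(4\pi\beta^3)^{-3/2}\big[\mathcal I(e^{-V_0})+o(1)\big].$$

For the reverse bound, $G$ acts freely on scalene noncollinear triangles. The quotient is a three-dimensional manifold with volume element $d\Omega/|\Gamma|$. On it, $T$ is a Laplace-type operator with $\dim\mathcal V$ components. Impose Dirichlet conditions on finitely many disjoint small cells and replace $V_0$ by its maximum in each. The ordinary Weyl law then gives lower Riemann sums for the same integral, and refining the cells matches the upper bound.

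Karamata's theorem yields Eq. (A1). The factor in Eq. (28) is $(9/2)!/(3/2)!=315/8$.
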